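\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PI}{\mathbb{P}_{I}}

\begin{document}

\title[Equivalence Relations with $I$-small Classes]{A Baire Category Proof of the Perfect Set Theorem for Equivalence Relations with $I$-small Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drucker proved that a universally Baire equivalence relation whose classes lie in a proper $\sigma$-ideal admits a perfect set of pairwise inequivalent points. We give a short proof directly from the definitions, with no generic extensions, names or absoluteness. The relation is pulled back to the space of shrinking sequences of positive Borel sets. If the pullback is meager, Mycielski's construction gives the perfect set. If it is not, one of the classes is positive.
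\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation on a Polish space \textit{has perfectly many classes} when some nonempty perfect set meets each class at most once. By a theorem of Mycielski \cite{mycielski}, this happens whenever the relation has the Baire property and its classes are meager. Drucker \cite{drucker} showed that, for sufficiently regular relations, the meager ideal can be replaced by any ideal of the following kind.

\begin{defn}
Let $I$ be a $\sigma$-ideal on a Polish space $X$, with $X\notin I$. Sets in $I$ are \textit{$I$-small}, and all other subsets of $X$ are \textit{$I$-positive}. A \textit{condition} is an $I$-positive Borel set, and $\PI$ is the poset of conditions under inclusion. The ideal is \textit{proper} when this poset is proper.
\end{defn}

\subsection{The result of this paper}

In section \ref{sec:UB} we give a simpler proof of the main theorem of \cite{drucker}, which is theorem 2.1 there:

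\begin{thm}[Drucker]
For every proper $\sigma$-ideal $I$ on a Polish space $X$, every universally Baire equivalence relation on $X$ with $I$-small classes has perfectly many classes.
\end{thm}

We work in $ZFC$ and make no definability assumption on $I$. The further results of \cite{drucker}, such as those on $\mathbf{\Delta^1_2}$ and $\mathbf{\Sigma^1_2}$ relations, are not treated here.

\subsection{Earlier Work}

The proof in \cite{drucker} represents the relation $E$ by absolutely complementing trees, and shows first that $E$ is still an equivalence relation in generic extensions. Next, following Foreman and Magidor \cite[theorem 3.4]{fm}, it shows that a proper forcing can add a new $E$-class only if there are perfectly many classes. This step uses product forcing, three filters generic over different models, and a perfect tree of mutually generic filters. Finally, a second use of properness and absoluteness shows that a ground model class which contains the $\PI$-generic real is $I$-positive. Related forcing arguments for analytic relations appear in Chan \cite[section 6]{chan} and in the theory of pinned names of Larson and Zapletal \cite[chapter 2]{lz}.

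The simplification is that the question of new classes need not be raised. Where \cite{drucker} compares a real of a generic extension with a real of the ground model, we compare two points of $X$. Then $E$ never has to be reinterpreted in another model, so the tree representation, the preservation of the equivalence axioms, the forcing theorem and the product lemma all drop out. Universal Baireness is applied to a single map, and properness is applied once.

Several ingredients are borrowed. Lemma \ref{lem:meager} is Mycielski's construction \cite{mycielski}; see also Kuratowski \cite{kuratowski}. Turning a poset into a space of decreasing sequences is a standard device. In lemma \ref{lem:nonmeager} two points generic over a countable model are linked through a third point. That idea comes from the Foreman--Magidor argument, in the form given in \cite[claim 2.6]{drucker}.

\subsection{Preliminaries}

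Following Feng, Magidor and Woodin \cite{fmw}, a subset $A$ of a Polish space $Z$ is \textit{universally Baire} if $f^{-1}(A)$ has the Baire property for every continuous map $f$ from a topological space into $Z$. The formulation by trees used in \cite{drucker} is equivalent \cite[corollary 2.1]{fmw}, and we shall not need it. Variants of the definition are compared in \cite{ep}.

Let $\theta$ be a sufficiently large regular cardinal. Properness of $\PI$ means that for every countable $M\preceq H_\theta$ with $\PI\in M$ and every $B\in\PI\cap M$, there is a condition $A\subseteq B$ such that, for each dense $D\subseteq\PI$ in $M$, every condition below $A$ is compatible with a member of $D\cap M$.

Call a point $x\in X$ \textit{$M$-generic} if $x\in\bigcup(D\cap M)$ for each dense $D\subseteq\PI$ in $M$. We use the easy half of Zapletal's characterization of properness \cite[proposition 2.2.2]{zapletal}:

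\begin{fact}\label{fact:generic}
If $I$ is proper and $M,B$ are as above, the $M$-generic points of $B$ form an $I$-positive set.
\end{fact}

\begin{proof}
Take $A$ as above. For dense $D\in M$, the Borel set $A\setminus\bigcup(D\cap M)$ is disjoint from every member of $D\cap M$. So it is not a condition, that is, it is $I$-small. Removing these countably many sets from $A$ leaves an $I$-positive set of $M$-generic points.
\end{proof}

\section{Universally Baire Equivalence Relations and Baire Category}\label{sec:UB}

Fix a Polish space $X$ with a complete compatible metric, a proper $\sigma$-ideal $I$ on $X$, and a universally Baire equivalence relation $E$ on $X$.

\begin{thm}\label{thm:main}
Either $E$ has perfectly many classes, or some $E$-class is $I$-positive.
\end{thm}

Since analytic sets are universally Baire, this includes:

\begin{cor}
An analytic equivalence relation whose classes lie in a proper $\sigma$-ideal has perfectly many classes.
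\end{cor}

Let $T$ be the tree of all finite sequences of conditions $C_0\supseteq C_1\supseteq\dots\supseteq C_{k-1}$ with $\operatorname{diam}C_i\leq2^{-i}$. Write $B_s$ for the last term of $s\in T$, with $B_\emptyset=X$. Then:
\begin{equation}\label{eq:succ}
\text{every condition $C\subseteq B_s$ includes $B_r$ for some immediate successor $r$ of $s$.}
\end{equation}
Indeed, countably many balls of diameter at most $2^{-|s|}$ cover $C$, and one of them meets $C$ in an $I$-positive set.

Let $Y$ be the space of infinite branches of $T$. Its basic open sets are $[s]=\{y\in Y: s\subseteq y\}$ for $s\in T$, and they are nonempty by \eqref{eq:succ}. For $y\in Y$, let $\pi(y)$ be the unique point of $\bigcap_i\overline{y(i)}$. The map $\pi:Y\to X$ is continuous, since it sends $[s]$ into $\overline{B_s}$.

The preimage of $E$ under $\pi\times\pi$ therefore has the Baire property. Fix an open set $U\subseteq Y^2$ and dense open sets $O_0\supseteq O_1\supseteq\cdots$ in $Y^2$ such that
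\begin{equation}\label{eq:BP}
\pi(a)\mathrel{E}\pi(b)\iff(a,b)\in U\qquad\text{for all }(a,b)\in\bigcap_nO_n.
\end{equation}

\begin{lem}\label{lem:meager}
If $U$ is empty, then $E$ has perfectly many classes.
\end{lem}

\begin{proof}
Choose nodes $\langle s_\sigma:\sigma\in2^{<\omega}\rangle$ of $T$ so that:
\begin{enumerate}
\item $s_{\sigma^\frown i}$ properly extends $s_\sigma$.
\item $[s_\sigma]\times[s_\tau]\subseteq O_n$ for distinct $\sigma,\tau\in2^n$.
\end{enumerate}
To obtain level $n$, start with any nodes satisfying (1). Then treat the finitely many pairs $(\sigma,\tau)$ in turn, extending the two nodes so that their rectangle lies in the dense open set $O_n$.

For $f\in2^\omega$ put $y_f=\bigcup_ns_{f\restriction n}$. If $f\neq g$, then $(y_f,y_g)\in O_n$ for all large $n$, and hence for all $n$. By \eqref{eq:BP}, the points $\pi(y_f)$ and $\pi(y_g)$ are inequivalent, and in particular distinct. The range of the continuous injection $f\mapsto\pi(y_f)$ is the required perfect set.
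\end{proof}

\begin{lem}\label{lem:nonmeager}
If $U$ is nonempty, then some $E$-class is $I$-positive.
\end{lem}

\begin{proof}
Take $s,t\in T$ with $[s]\times[t]\subseteq U$, and a countable $M\preceq H_\theta$ containing $\PI$, $T$, $s$, $t$ and $\langle O_n:n\in\omega\rangle$. By fact \ref{fact:generic}, it suffices to show that any two $M$-generic points $x_0,x_1\in B_s$ are equivalent. The key is that a rectangle can be shrunk into $O_n$ without losing a given generic point:

\begin{claim}
Let $p,q\in T\cap M$, let $x\in B_p$ be $M$-generic, and let $n\in\omega$. There are $p'\supsetneq p$ and $q'\supsetneq q$ in $T\cap M$ with $x\in B_{p'}$ and $[p']\times[q']\subseteq O_n$.
\end{claim}

Granting the claim, we grow three nodes $p_0,p_1,q\in T\cap M$, starting from $s,s,t$ and always keeping $x_i\in B_{p_i}$. At stage $n$, extend the pair $(p_0,q)$ by the claim for $x_0$. Then extend the pair $(p_1,q)$, with the new $q$, by the claim for $x_1$. After this stage both rectangles $[p_i]\times[q]$ lie in $O_n$.

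In the limit we obtain branches $a_0,a_1\in[s]$ and $b\in[t]$, and both pairs $(a_i,b)$ belong to $U\cap\bigcap_nO_n$. Every term of $a_i$ contains $x_i$, so $\pi(a_i)=x_i$. By \eqref{eq:BP},
\[
x_0\mathrel{E}\pi(b)\quad\text{and}\quad x_1\mathrel{E}\pi(b),
\]
and hence $x_0\mathrel{E}x_1$.
\end{proof}

\begin{proof}[Proof of the claim]
Let $D$ consist of the conditions disjoint from $B_p$, together with all $B_{p'}$ such that $p'\supsetneq p$ and $[p']\times[q']\subseteq O_n$ for some $q'\supsetneq q$. Then $D\in M$, as it is defined from parameters in $M$.

To see that $D$ is dense, let $C$ be a condition. If $C\setminus B_p$ is $I$-positive, it belongs to $D$. Otherwise $C\cap B_p$ is a condition, so \eqref{eq:succ} gives $r\supsetneq p$ with $B_r\subseteq C$. As $O_n$ is dense and open, it includes $[p']\times[q']$ for some $p'\supseteq r$ and $q'\supsetneq q$. Then $B_{p'}\in D$ and $B_{p'}\subseteq C$.

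So $x$ lies in a member of $D\cap M$. That member meets $B_p$ at $x$, and therefore has the form $B_{p'}$ for some $p',q'$ as in the definition of $D$. By elementarity, such $p',q'$ can be found in $M$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Apply lemma \ref{lem:meager} if $U$ is empty, and lemma \ref{lem:nonmeager} otherwise.
\end{proof}

\begin{rem}
Nothing in the proof is special to two points. Treating finitely many points at each stage, it shows that for every reflexive universally Baire relation $R\subseteq X^2$, one of the following holds. Either there is a nonempty perfect set in which no two distinct points are $R$-related, or there is an $I$-positive set $G$ such that for each countable $F\subseteq G$ some $z\in X$ satisfies $F\times\{z\}\subseteq R$.
\end{rem}

\end{document}
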